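\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mdl}[1]{{\mathcal #1}}

\title[Ultraproducts and uniform metastability]{A direct proof of the
ultraproduct criterion for uniform metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Avigad and Iovino showed that a collection of sequences in metric spaces is
uniformly metastable exactly when all its ultraproducts converge. We derive
all four clauses of their theorem from the definition of a limit along an
ultrafilter, without {\L}o\'s's theorem, saturation, or a pigeonhole
argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Convergent sequences with no common rate of convergence may still have a
common bound on how long one must wait to see them pause. Given
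$\varepsilon>0$ and $F:\NN\to\NN$, call $n$ an
\emph{$(\varepsilon,F)$-witness} for a sequence $(a_n)$ in a metric space
$(X,d)$ if
\[
 d(a_i,a_j)<\varepsilon \quad\text{for all } i,j\in[n,F(n)].
\]
A collection of sequences is \emph{uniformly metastable} if for each
$\varepsilon$ and $F$ there is a $b$ such that every member has an
$(\varepsilon,F)$-witness $n\le b$. The nondecreasing $\{0,1\}$-valued
sequences are an example. Their one jump can come arbitrarily late, but
either $0$ or $F(0)+1$ is a witness.

Avigad and Iovino \cite[Theorem 2.1]{AI} characterized uniform metastability
by convergence in ultraproducts. The aim of this note is to simplify the
proof. Their argument carries information from the factors to the
ultraproduct. The statements carried (``some $n\le b$ is a witness,'' ``some
pair in $[n,F(n)]$ is far apart'') are disjunctions, and the disjunct that
holds varies with the factor. We start in the ultraproduct instead and make
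these choices there. What remains is always a fixed finite list of strict
inequalities, which passes to the factors by the definition of a limit.
Section~\ref{background:section} gives the definitions and the proof, and
Section~\ref{examples:section} records two consequences.

The term metastability is Tao's; see \cite{Tao} for its role in ergodic
theory. The criterion has versions for theories of metric structures
\cite[Proposition 2.4]{DI} and for topological spaces \cite{CDI,HT}, and
Kohlenbach, Neri, and Wei \cite{KNW} have given a proof-theoretic treatment
of the underlying uniformity principle. The proofs closest to ours are the
original one and Cho's \cite[Proposition 1.4 and Theorem 2.7]{Cho}. The
original uses a {\L}o\'s theorem for positive bounded formulas in both
directions, and takes the completeness of ultraproducts from countable
saturation \cite{HI}. Cho uses continuous logic in one direction and the
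pigeonhole property of ultrafilters in the other. Completeness also has a
well-known diagonal proof, found in \cite{AKP,Petrunin}.

Even with the logic stripped out, a proof assembled from these sources has
four parts: a pigeonhole argument that moves the bound $b$ to the
ultraproduct, with $\varepsilon/2$ in place of $\varepsilon$; the
construction of a bad function $F$ for a sequence that is not Cauchy; the
completeness theorem; and a second pigeonhole argument that moves
counterexamples to the ultraproduct. Below, the first part is not needed,
because the bad function refutes uniform metastability directly. The second
pigeonhole argument goes as well, and a formula for the limit replaces the
completeness theorem.

The earlier proofs are not long, and the gain here is one of economy. The
ingredients we keep are known. The bad function is the standard one, and the
choice of a counterexample for each proposed bound is from \cite{AI}. The
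formula for the limit uses a slowly growing diagonal, as in
\cite{AKP,Petrunin} and in Robinson's sequential lemma \cite{Robinson},
arranged so that no subsequence or nested family of index sets is needed.
Like the original, our proof does not compute $b$.

\section{Ultraproducts of metric spaces}
\label{background:section}

Fix a nonprincipal ultrafilter $D$ on $\NN=\{0,1,2,\ldots\}$. A property
holds for \emph{almost all} $k$ if it holds on a set in $D$. Every cofinite
set is in $D$, and every set in $D$ is infinite. A sequence $(t_k)$ in the
compact space $[0,\infty]$ has a unique limit $\lim_{k,D}t_k$, the point each
of whose neighborhoods contains $t_k$ for almost all $k$.

Given metric spaces $(X_k,d_k)$, put
\[
 \bar d\big((x_k),(y_k)\big)=\lim_{k,D}d_k(x_k,y_k)
\]
on $\prod_k X_k$, and identify sequences at distance $0$. The result is the
\emph{ultraproduct} $(\bar X,\bar d)$. As in \cite{AKP}, we allow infinite
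distances, so that the theorem makes sense with no boundedness assumption.
The version with base points follows at once, as we explain after the proof.

Since strict inequalities define open sets and $D$ is closed under finite
intersections, the definition of $\bar d$ gives the following.
\begin{itemize}
\item[$(*)$] If finitely many inequalities of the form $\bar d(x,y)<c$ or
$\bar d(x,y)>c$ hold in $\bar X$, then for almost all $k$ they all hold with
$d_k(x_k,y_k)$ in place of $\bar d(x,y)$.
\end{itemize}

\begin{theorem}[Avigad and Iovino]
\label{main:theorem}
Let $C$ be a collection of pairs $((X,d),(a_n)_{n\in\NN})$, each consisting
of a metric space and a sequence in it. For a sequence
$((X_k,d_k),(a^k_n)_n)_{k\in\NN}$ of members of $C$, let $\bar a_n\in\bar X$
be the class of $(a^k_n)_k$, and call $(\bar a_n)$ an \emph{ultraproduct
sequence} of $C$. The following are equivalent:
\begin{enumerate}
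\item $C$ is uniformly metastable.
\item Every ultraproduct sequence of $C$ has an $(\varepsilon,F)$-witness for
every $\varepsilon>0$ and $F:\NN\to\NN$.
\item Every ultraproduct sequence of $C$ is Cauchy.
\item Every ultraproduct sequence of $C$ converges in its ultraproduct
$\bar X$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an ultraproduct sequence, write
$r_n=\sup_{j\ge n}\bar d(\bar a_n,\bar a_j)$.

$(1)\Rightarrow(3)$. The tail $\{\bar a_j: j\ge n\}$ has diameter at most
$2r_n$. So if $(\bar a_n)$ is not Cauchy, there is an $\varepsilon>0$ with
$r_n>\varepsilon$ for all $n$. Choose $F(n)\ge n$ with
$\bar d(\bar a_n,\bar a_{F(n)})>\varepsilon$. For any $b$, $(*)$ gives a $k$
with $d_k(a^k_n,a^k_{F(n)})>\varepsilon$ for all $n\le b$. Thus (1) fails.

$(3)\Rightarrow(4)$. Let $x\in\bar X$ be the class of $(a^k_{m_k})_k$, where
$m_k$ is the largest $m\le k$ such that
\[
 d_k(a^k_n,a^k_m)<r_n+2^{-n}\quad\text{for all } n\le m.
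\]
The value $m=0$ always qualifies. By $(*)$, each fixed $m$ qualifies for
almost all $k$ (an inequality with $r_n=\infty$ holds trivially). So for each
$n$ we have $m_k\ge n$ for almost all $k$, and hence
$\bar d(\bar a_n,x)\le r_n+2^{-n}$. By (3), this tends to $0$.

$(4)\Rightarrow(2)$. For a convergent sequence, every large $n$ is an
$(\varepsilon,F)$-witness.

$(2)\Rightarrow(1)$. If (1) fails for $\varepsilon$ and $F$, choose for each
$k$ a member $((X_k,d_k),(a^k_n)_n)$ of $C$ with no $(\varepsilon,F)$-witness
in $[0,k]$. By (2), $(\bar a_n)$ has a witness $N$. By $(*)$, $N$ is a
witness for $(a^k_n)_n$ for some $k\ge N$, a contradiction.
\end{proof}

In \cite{AI}, each $X_k$ has a base point $p_k$, and the ultraproduct is
formed only from the sequences with $\sup_k d_k(x_k,p_k)<\infty$. This gives
the subspace $\bar X_p$ of points of $\bar X$ at finite distance from the
class $p$ of $(p_k)$. Indeed, if $\bar d(x,p)<R<\infty$, replacing $x_k$ by
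$p_k$ whenever $d_k(x_k,p_k)\ge R$ does not change the class $x$. The
statement in \cite{AI} takes the $\bar a_n$ to be points of $\bar X_p$. Any
limit of such points is at finite distance from $p$, so each clause means the
same in $\bar X_p$ as in $\bar X$. Theorem~\ref{main:theorem} therefore
contains that statement.

The indices $m_k$ depend on $D$, through the numbers $r_n$. One might hope
for a still simpler formula for the limit, such as $(a^k_k)_k$, but no
formula independent of $D$ can work. Let $X_k=\{0,1\}$, and let $a^k_n=1$
exactly when $n\ge t_k$, where $(t_k)$ takes each value in $\NN$ infinitely
often. These sequences are nondecreasing, so they satisfy (1). Suppose
$(x_k)$ represented $\lim_n\bar a_n$ for every $D$. When $D$ contains
$\{k:t_k=t\}$ the limit is $1$, so for each $t$ there is a $k(t)$ with
$t_{k(t)}=t$ and $x_{k(t)}=1$. But when $D$ contains $\{k(t):t\in\NN\}$,
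every $\bar a_n$ is $0$, while $(x_k)$ represents $1$.

\section{Applications}
\label{examples:section}

The proof of $(1)\Rightarrow(3)$ looks only at the endpoints of $[n,F(n)]$.
It follows that the familiar two-point test for a single sequence to be
Cauchy also holds uniformly.

\begin{theorem}
\label{endpoint:theorem}
A collection $C$ is uniformly metastable if and only if, for every
$\varepsilon>0$ and every $F:\NN\to\NN$ with $F(n)\ge n$ for all $n$, there
is a $b$ such that each member of $C$ satisfies $d(a_n,a_{F(n)})<\varepsilon$
for some $n\le b$.
\end{theorem}

\begin{proof}
Clause (1) of Theorem~\ref{main:theorem} implies this condition. The
condition is all that was used to derive (3), and (3) implies (1).
\end{proof}

The applications in \cite{AI} use the implication from (4) to (1). We
reproduce the first of them, with the same argument, to show that it too
needs no logic. For a linear operator $T$, write
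$A_nf=\frac1n\sum_{i<n}T^if$ for $n\ge1$, and $A_0f=f$. The analytic input is
the mean ergodic theorem in the following form \cite{Lorch}.

\begin{theorem}[Lorch]
\label{lorch:theorem}
Let $T$ be a linear operator on a reflexive Banach space, with
$\sup_n\|T^n\|<\infty$. Then $(A_nf)$ converges in norm for each vector $f$.
\end{theorem}

\begin{theorem}[Avigad and Iovino]
\label{uniform:met}
Let $\mdl K$ be a class of Banach spaces such that every sequence from
$\mdl K$ has a reflexive ultraproduct, taken with base points $0$. Given
$M,\rho>0$ and $F:\NN\to\NN$, there is a $b$ with the following property. If
$T$ is a linear operator on a space in $\mdl K$ with $\sup_n\|T^n\|\le M$,
$\varepsilon>0$, and $\|f\|\le\rho\varepsilon$, then $(A_nf)$ has an
$(\varepsilon,F)$-witness in $[0,b]$.
\end{theorem}

\begin{proof}
Dividing $f$ by $\varepsilon$, we may assume $\varepsilon=1$ and
$\|f\|\le\rho$. Let $C$ consist of the resulting sequences $(A_nf)$, and take
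members of $C$ arising from data $(\mdl B_k,T_k,f_k)$. The map
$(x_k)\mapsto(T_kx_k)$ induces a linear operator $T$ on the ultraproduct of
the $\mdl B_k$, with $\sup_n\|T^n\|\le M$. If $f$ is the class of $(f_k)$,
the ultraproduct sequence is $(A_nf)$, which converges by
Theorem~\ref{lorch:theorem}. So $C$ satisfies clause (4) of
Theorem~\ref{main:theorem}, and hence clause (1).
\end{proof}

\end{document}
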